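\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title{The $\nu^+$-equivalence classes of knots of bounded genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{question}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\np}{\nu^+}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\begin{abstract}
Sato proved that knots of genus one realize only three $\nu^+$-equivalence classes, and asked whether the classes of knots of genus at most $g$ generate a finitely generated group for every $g$. We show that the answer is no: for every $g\geq 11$, this group contains $\Z^\infty$. We also show that knots of genus at most $7$ already realize infinitely many classes.
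\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

All knots in this paper are smooth oriented knots in $S^3$, and $\F=\Z/2\Z$.

\subsection{Background and the main theorem}

Let $\np$ be the concordance invariant of Hom and Wu \cite{HW16}. Knots $K$ and $J$ are called \emph{$\np$-equivalent} when $\np$ vanishes on both $K\#(-J^*)$ and $J\#(-K^*)$, where $-J^*$ is the concordance inverse of $J$ \cite{Ho17,KP18}. Hom \cite{Ho17} showed that this happens exactly when the knot Floer complexes $CFK^\infty(K)$ and $CFK^\infty(J)$ agree up to acyclic summands. The classes $[K]_{\np}$ form a quotient $\pi_{\np}\colon \mC\to\mC_{\np}$ of the knot concordance group.

Write $\mF_g\subset\mC$ for the subgroup generated by knots of genus at most $g$. Although $\mF_1$ has infinite rank, Sato found that its image in $\mC_{\np}$ is cyclic.

\begin{thm}[{\cite[Theorem~1.2]{Sa19}}]\label{sato}
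A knot of genus one has the $\np$-class of $T_{2,3}$, of the unknot, or of $(T_{2,3})^*$, according as its $\tau$-invariant is $1$, $0$ or $-1$.
\end{thm}

He then asked whether this finiteness persists in higher genus.

\begin{question}[\cite{Sa19}]
Is the group $\pi_{\np}(\mF_g)$ finitely generated for all $g$?
\end{question}

Many infinite independent families in $\mC_{\np}$ are known. They are detected by $\varepsilon$ \cite{Ho15}, $\Upsilon$ \cite{OSS17}, $\Upsilon^2$ \cite{Xu18} or the homomorphisms $\varphi_j$ \cite{DHST21}, and Wang \cite{Wa15} proved that the quotients $\mC/\mF_g$ are infinitely generated. These families have unbounded genus, so they do not bear on the question. To our knowledge, it has been open for every $g\geq2$. Our main theorem answers it.

\begin{thm}\label{main}
There are $(1,1)$-knots $K_1,K_2,\ldots$ of genus at most $11$ whose classes are linearly independent in $\mC_{\np}$. In particular, $\pi_{\np}(\mF_g)$ contains $\Z^\infty$, and is not finitely generated, for every $g\geq 11$.
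\end{thm}

A classification by a finite list, as in Theorem~\ref{sato}, fails in still smaller genus.

\begin{thm}\label{seven}
There are $(1,1)$-knots $J_1,J_2,\ldots$ of genus at most $7$ whose $\np$-classes are pairwise distinct.
\end{thm}

Summing with copies of the slice genus one knot $6_1$ gives independent families of genus exactly $g$ for each $g\geq11$, and infinitely many classes of genus exactly $g$ for each $g\geq7$. We do not claim that these bounds are optimal. Finite generation remains undecided for $2\leq g\leq 10$, and finiteness of the set of classes for $2\leq g\leq 6$.

The knots $K_n$ cannot be told apart by Sato's invariant $\G_0$, which determines $\tau$, $\np$, $\Upsilon$ and the correction terms of all surgeries \cite[Theorem~1.10]{Sa19}. Put $R_{(a,b)}=\{(i,j)\in\Z^2\mid i\leq a,\ j\leq b\}$.

\begin{prop}\label{G0}
For every $n$, we have $\G_0(K_n)=\{R_{(0,4)},R_{(1,2)},R_{(2,1)},R_{(4,0)}\}$.
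\end{prop}

\subsection{The idea of proof: Chains of homological generators}

We define the knots by genus one Heegaard diagrams in which each curve is a sheared straight line. After an isotopy, $CFK^\infty$ becomes the cellular chain complex of a rectangle, filtered by two functions that count lattice points. Bifiltered cubical complexes are familiar from lattice homology \cite{Ne08,OSS14,GN15}, and a related sliding of basepoints appears in the cabling formula of Hanselman and Watson \cite{HaW23}. No result of these papers is used.

In the rectangle, the vertices of lowest filtration form a long chain. Consecutive vertices are joined alternately in two incomparable regions of $\Z^2$. The length of the chain is a $\np$-invariant, and this gives Theorem~\ref{seven}. For $K_n$, a third region detects a defect in the middle of the chain. In a connected sum $K_{n_1}\#\cdots\#K_{n_m}$, the positions of the defects recover $\min_i n_i$, and this gives Theorem~\ref{main}.

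The idea of asking where two homological generators become homologous is due to Kim and Livingston \cite{KL18}, and it underlies Sato's invariant $\G_1$ \cite{Sa19}. We apply it to long sequences of generators.

\subsection*{Organization}
Section~2 sets up the algebra. In Section~3, we construct the knots, compute their complexes and bound their genera. Section~4 lists the cells of low filtration and proves Proposition~\ref{G0}. Theorems~\ref{seven} and~\ref{main} are proved in Section~5.

\section{Weighted cell complexes}

This section translates $\np$-equivalence into a statement about cell complexes.

\subsection{Knot complexes}

We follow the conventions of \cite[Section~2]{Sa19}. Let $\Lambda=\F[U,U^{-1}]$, and give $\Z^2$ the product order. A \emph{closed region} is a downward closed subset of $\Z^2$. The complex $C^K=CFK^\infty(K)$ is a graded, $\Z^2$-filtered complex over $\Lambda$ with homology $\Lambda$. A \emph{homological generator} is a cycle representing the non-zero class in grading $0$. The invariant $\G_0(K)$ is the set of minimal closed regions whose subcomplex contains a homological generator. We use the following facts.

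\begin{enumerate}
\item[(F1)] $C^{K\#J}\simeq C^K\otimes_\Lambda C^J$ \cite[Theorem~7.1]{OS04knot}.
\item[(F2)] There is a homological generator in the region $\{i\leq0\}$ and none in $\{i\leq-1\}$. The same holds for the second coordinate $j$ \cite{OS04knot}.
\item[(F3)] The genus $g(K)$ is the top Alexander grading in which $\widehat{HFK}(K)$ is non-zero \cite{OS04genus}.
\item[(F4)] $K$ and $J$ are $\np$-equivalent if and only if there are graded, $\Z^2$-filtered quasi-isomorphisms $C^K\to C^J$ and $C^J\to C^K$ over $\Lambda$ \cite[Section~2]{Sa19}, \cite{Ho17}.
\end{enumerate}

\subsection{Models}

A \emph{weighted complex} is a finite contractible cubical complex $X$ together with a function $\wt=(f,h)$ from its vertices to $\Z^2$. The weight of a cell is the coordinatewise maximum of the weights of its vertices. For a closed region $R$, the cells with weight in $R$ form a subcomplex $X_R$. All chains have coefficients in $\F$, so a $0$-chain is a set of vertices.

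Put $C(X)=C_*(X)\otimes_\F\Lambda$, where $U^k\sigma$ has grading $\dim\sigma-2k$ and filtration level $\wt(\sigma)-(k,k)$. We call $X$ a \emph{model} of $K$ if $C(X)\simeq C^K$. By (F1), a product of models, with the weights added, is a model of the connected sum.

As a filtered complex over $\F$, we have $C(X)=\bigoplus_k U^kC_*(X)$. Since $X$ is contractible, a cycle of grading $0$ is a homological generator exactly when it involves an odd number of vertices. Therefore
\begin{equation}\label{gen}
\text{$R$ contains a homological generator of $C(X)$}\iff X_R\neq\emptyset .
\end{equation}

Call a chain map $\psi\colon C_*(X)\to C_*(X')$ \emph{admissible} if it sends $C_*(X_R)$ into $C_*(X'_R)$ for each closed region $R$, and sends each vertex to a sum of an odd number of vertices.

\begin{lem}\label{admissible}
If $X$ and $X'$ are models of $\np$-equivalent knots, then there are admissible maps in both directions.
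\end{lem}

\begin{proof}
Compose a quasi-isomorphism given by (F4) with the inclusion $C_*(X)\to C(X)$ and the projection $C(X')\to C_*(X')$. All three maps are filtered and induce isomorphisms on $H_0$.
\end{proof}

\subsection{Steps}

Fix closed regions $S$ and $T$, and let $R$ and $R'$ be closed regions that both contain $S\cup T$. An \emph{$(R,R')$-step} is a pair $(y,y')$ of $0$-chains of $X_S$ such that some $0$-chain $y''$ of $X_T$ is homologous to $y$ in $X_R$ and to $y'$ in $X_{R'}$. Admissible maps send $(R,R')$-steps to $(R,R')$-steps. The next lemma counts steps.

\begin{lem}\label{shift}
Let $\rho$ be an integer valued function on the vertices of $X$, and let $\Omega$ be a set of vertices. Assume that
\begin{enumerate}
\item[(a)] $\rho$ is even on $X_S$ and odd on $X_T$;
\item[(b)] $\lfloor\rho/2\rfloor$ agrees at the two ends of each edge of $X_R$, and $\lceil\rho/2\rceil$ agrees at the two ends of each edge of $X_{R'}$;
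\item[(c)] no edge of $X_R$ or $X_{R'}$ joins $\Omega$ to its complement.
\end{enumerate}
For a $0$-chain $y$ of $X_S$, put
$$\phi_\Omega(y)=\sum_{x\in y\cap\Omega}t^{\rho(x)/2}\in\F[t,t^{-1}].$$
Then $\phi_\Omega(y')=t\,\phi_\Omega(y)$ for every $(R,R')$-step $(y,y')$.
\end{lem}

\begin{proof}
Define linear maps $\phi^-$ and $\phi^+$ on all $0$-chains by the same formula, with exponents $\lfloor\rho/2\rfloor$ and $\lceil\rho/2\rceil$ respectively. By (b) and (c), $\phi^-$ vanishes on boundaries in $X_R$, and $\phi^+$ vanishes on boundaries in $X_{R'}$. Using (a), we get
$$\phi_\Omega(y')=\phi^+(y'')=t\,\phi^-(y'')=t\,\phi_\Omega(y).\qedhere$$
\end{proof}

When $\Omega$ consists of all vertices, (c) is automatic and we write $\phi$ for $\phi_\Omega$. Note that $\phi(y)\neq0$ if $y$ has an odd number of vertices.

\section{Geometric construction}

In this section, we define the knots and find models for them. Fix $n\geq1$ and $p\in\{2,3\}$, and put
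$$\theta=\frac{3n+1}{2n+1},\qquad \theta'=\frac{3n+4}{2n+3},\qquad P=(p,1).$$
Then $1<\theta<\theta'<3/2$ and
\begin{equation}\label{farey}
(2n+1)(3n+4)-(3n+1)(2n+3)=1 .
\end{equation}
For $x=(x_1,x_2)\in\R^2$, let $d(x)=x_1+\theta x_2$ and $d'(x)=x_1+\theta'x_2$. We write $e_1,e_2$ for the standard basis.

\subsection{The knots}

For $\zeta\in\Z^2$, place basepoints at $w_\zeta=\zeta-(0.6,0.6)$ and $z_\zeta=\zeta-(0.4,0.4)$. Consider curves
$$\alpha=\{x_2=-x_1/\theta+a(x_1)\},\qquad \beta=\{x_1=-\theta'x_2+b(x_2)\},$$
where $a$ and $b$ are smooth functions of period $1$. The sets $d(\Z^2)$ and $d'(\Z^2)$ are discrete. So we can prescribe the values of $a$ and $b$ on $\Z-0.6$ and $\Z-0.4$ in such a way that $\alpha$ and $\beta$ miss the basepoints, and
\begin{equation}\label{sides}
\begin{aligned}
w_\zeta\text{ is above }\alpha&\iff d(\zeta)\geq0,\\
z_\zeta\text{ is above }\alpha&\iff d(\zeta-P)\geq0,\\
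w_\zeta\text{ is to the right of }\beta&\iff d'(\zeta)\geq0,\\
z_\zeta\text{ is to the right of }\beta&\iff d'(\zeta-P)\geq0.
\end{aligned}
\end{equation}
We also take $\alpha$ and $\beta$ transverse.

In $\R^2/\Z^2$, each curve is the image of a closed geodesic under a shear, so it is a simple closed curve. By \eqref{farey}, the two geodesics meet once. Hence we have a doubly pointed genus one Heegaard diagram of $S^3$. The $(1,1)$-knot that it represents is denoted by $K_n$ if $p=3$, and by $J_n$ if $p=2$. The orientation of the torus, which only affects the choice between a knot and its mirror, is fixed in the proof of Proposition~\ref{model}.

\subsection{The weights}

For $s\in\R$, define
\begin{align*}
N(s)&=\#\{(k,l)\in\Z_{\geq0}^2\mid k+l\theta\leq s\},\\
N^\circ(s)&=\#\{(k,l)\in\Z_{\geq0}^2\mid k+l\theta< s\},\\
F(s)&=N(s)+N^\circ(-s-1-\theta).
\end{align*}
Define $\lambda\colon\Z\to\Z$ by $\lambda(0)=0$ and $\lambda(j)-\lambda(j-1)=\lfloor\theta'j\rfloor-\lfloor\theta j\rfloor$. For $x\in\Z^2$, put
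\begin{equation}\label{weights}
f(x)=F(d(x))+\lambda(x_2),\qquad h(x)=f(x-P).
\end{equation}

\begin{lem}\label{increments}
The following hold.
\begin{enumerate}
\item $f(x)-f(x-e_1)=\lfloor d(x)/\theta\rfloor+1$ and $f(x)-f(x-e_2)=\lfloor d'(x)\rfloor+1$.
\item $\lambda\geq0$, and $\lambda(j)=0$ if and only if $-2n-1\leq j\leq 2n+2$.
\item $\min f=\min h=0$.
\end{enumerate}
\end{lem}

\begin{proof}
From the definition,
\begin{equation}\label{count}
F(s)-F(s-1)=\#\{l\geq0\mid s-l\theta\geq0\}-\#\{l\geq1\mid s+l\theta<0\}=\lfloor s/\theta\rfloor+1 .
\end{equation}
Likewise $F(s)-F(s-\theta)=\lfloor s\rfloor+1$. These give (1).

For $j>0$, the difference $\lambda(j)-\lambda(j-1)$ is the number of integers $k$ with $k/j\in(\theta,\theta']$. For $j<0$, it is minus the number of integers $k$ with $k/|j|\in[\theta,\theta')$. By \eqref{farey}, every fraction strictly between $\theta$ and $\theta'$ has denominator at least $4n+4$. So the non-zero differences nearest to $j=0$ occur at $j=2n+3$ and $j=-2n-1$. This proves (2). Finally, $f\geq0$ and $f(-e_1)=0$, which gives (3).
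\end{proof}

\subsection{The knot Floer complex}

Let $X=[-M_1,M_1]\times[-M_2,M_2]$, where $M_1$ and $M_2$ are positive integers such that $M_1-\theta M_2$ and $\theta'M_2-M_1$ are both sufficiently large. Subdivide $X$ into unit squares, and give it the weight \eqref{weights}. We always take $X$ large enough to contain the finitely many vertices named in this paper.

\begin{prop}\label{model}
$X$ is a model of the knot defined by \eqref{sides}.
\end{prop}

\begin{proof}
The complex of a $(1,1)$-knot is computed in the universal cover \cite[Section~6]{OS04knot}, \cite{GMM05}. It is generated by $\alpha\cap\beta$, and the differential counts bigons. A bigon lowers the two filtration levels by its multiplicities $n_w$ and $n_z$.

We may change $\alpha$ and $\beta$ by compactly supported isotopies that miss the basepoints, even if these are not $\Z^2$-equivariant. Indeed, such isotopies descend to $\R^2/k\Z^2$ for large $k$, where the images of $\alpha$ and $\beta$ define the same complex. There the usual proof of isotopy invariance applies; see \cite{OS04knot}, or \cite{dSRS14} for the combinatorial argument.

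\emph{Step 1: an isotopy.} Between the lines $x_1=i$ and $x_1=i+1$, there are two columns of basepoints, a $w$-column on the left and a $z$-column on the right. The curve $\alpha$ crosses each column once, in a gap between consecutive basepoints. By \eqref{sides}, the $w$-gap is lower than the $z$-gap. Replace the part of $\alpha$ with $|x_1|\leq M_1$ by an arc made of the following long \emph{strands}.
\begin{itemize}
\item For each integer $i\in[-M_1,M_1]$, a strand descends along $x_1=i$.
\item For each half-integer $i+\frac12\in[-M_1,M_1]$, a strand ascends within distance $0.2$ of $x_1=i+\frac12$. It starts to the left of both columns and crosses them in the same gaps as $\alpha$. These two crossings are horizontal, at heights in $\Z+\frac14$, and the strand is vertical elsewhere.
\end{itemize}
Consecutive strands are joined alternately far below and far above $X$. The new curve crosses each column once, in the same gap as before, so it is isotopic to $\alpha$ in the complement of the basepoints. Modify the part of $\beta$ with $|x_2|\leq M_2$ in the same way, with the two coordinates exchanged.

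The choice of $M_1$ and $M_2$ controls the four remaining rays. The ray of $\alpha$ with $x_1\leq-M_1$ lies in $x_2>M_2+1$, and the ray of $\beta$ with $x_2\geq M_2$ lies in $x_1<-M_1-1$. The opposite corner is symmetric, and the four rays are disjoint. Hence the only intersections are those between strands. Each strand of $\alpha$ meets each strand of $\beta$ once, near the center of a cell of $X$. We identify $\alpha\cap\beta$ with the set of cells in this way.

\emph{Step 2: the differential.} Two consecutive strands of one curve bound a \emph{tooth}, whose tip lies outside $X$. A strand of the other curve cuts an embedded bigon off the tooth. Its corners are a cell and one of its codimension one faces, and each such pair occurs once.

The tips point down, up, left or right. In all four cases, the counterclockwise boundary of the bigon runs along $\alpha$ from the face to the cell. So we can orient the torus in such a way that all these bigons go from the cell to the face.

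Any two generators $\sigma,\tau$ are connected by a unique domain. It is the signed sum of the above bigons along a monotone path in the grid of strands. Its multiplicity is $\pm1$ at the tip of each tooth that the path crosses. The sign is positive exactly when the path passes from a half-integer strand to an integer strand. Thus the domain is non-negative only if $\tau$ is a face of $\sigma$, and then its Maslov index is $\dim\sigma-\dim\tau$. It follows that there are no other bigons, and the differential is the cellular boundary map.

\emph{Step 3: the filtrations.} Choose functions $f_0,h_0$ on the cells that drop by $n_w$ and $n_z$, respectively, along each bigon. Consider the edge $[x-e_1,x]$. Its bigon to $x-e_1$ contains the points $w_\zeta$ with $\zeta_1=x_1$, $\zeta_2\leq x_2$ and $d(\zeta)\geq0$. Its bigon to $x$ contains those with $\zeta_1=x_1$, $\zeta_2>x_2$ and $d(\zeta)<0$. By \eqref{count},
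$$f_0(x)-f_0(x-e_1)=\lfloor d(x)/\theta\rfloor+1 .$$
Vertical edges and the points $z_\zeta$ are treated in the same way. By Lemma~\ref{increments}(1), we may take $(f_0,h_0)=(f,h)$ on vertices.

In each column, the points $w_\zeta$ below $\alpha$ are lower than those above $\alpha$. The analogous statement holds for rows and $\beta$. So, of the two bigons from a cell to a pair of opposite faces, at most one contains a point $w_\zeta$. The same is true for the points $z_\zeta$. By induction on dimension, the value of $(f_0,h_0)$ on a cell is the maximum over its vertices.

We have now identified the knot complex with $C(X)$, up to overall shifts of the grading and the two filtrations. The homology is supported in even gradings, so multiplying the basis by a power of $U$ removes the grading shift. The filtration shifts then vanish by (F2), \eqref{gen} and Lemma~\ref{increments}(3).
\end{proof}

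\subsection{An estimate of the genus}

\begin{prop}\label{genus}
For every $n$, we have $g(J_n)\leq7$ and $g(K_n)\leq11$.
\end{prop}

\begin{proof}
The group $\widehat{HFK}$ is the homology of $C_*(X)$ for the differential that retains only faces of equal weight. A cell $\sigma$ has Alexander grading $h(\sigma)-f(\sigma)$. The \emph{block} of a vertex $x$ is the set of cells whose lower left corner is $x$. Every face of such a cell lies in the same block or in the block of a vertex $x'>x$. So the complex has a filtration whose subquotients are the blocks.

Suppose that $d(x+e_1+e_2)<0$. Then $x$ is not on the right side of $X$, where $d>0$. By Lemma~\ref{increments}(1), neither $f$ nor $h$ increases from $x$ to $x+e_1$, or from $x+e_2$ to $x+e_1+e_2$. Thus the horizontal edge of the block has the same weight as $x$. The square, if present, has the same weight as its left side. Hence the block is acyclic. In the same way, the block is acyclic if $d'(x+e_1+e_2)<0$.

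Let $\sigma$ be a cell in any other block, and choose a vertex $v$ of $\sigma$ with $h(v)=h(\sigma)$. Then $d(v)\geq-1-\theta$ and $d'(v)\geq-1-\theta'$. By Lemma~\ref{increments}(1),
\begin{align*}
h(\sigma)-f(\sigma)&\leq f(v-P)-f(v)\\
&=-\sum_{k=0}^{p-1}\Big(\Big\lfloor\frac{d(v)-k}{\theta}\Big\rfloor+1\Big)-\big(\lfloor d'(v)-p\rfloor+1\big)\\
&\leq\sum_{k=1}^{p}\lceil k/\theta\rceil+p+\lceil\theta'\rceil\ \leq\ \frac{p(p+1)}2+p+2 .
\end{align*}
The last expression is $7$ for $p=2$ and $11$ for $p=3$. Now apply (F3).
\end{proof}

\section{Cells of low weight}

Here we describe the vertices and edges of $X$ that enter the proofs.

\subsection{Rows}

\emph{Row $j$} is the set of vertices with $x_2=j$. It is \emph{central} if $-2n\leq j\leq2n+2$. By Lemma~\ref{increments}(2), this is equivalent to $\lambda(j)=\lambda(j-1)=0$.

Put $\eta=\theta-1=n/(2n+1)$, so that $1/3\leq\eta<1/2$. On row $j$, the fractional part of $d$ is a constant $r_j\equiv\eta j \pmod 1$, which is a multiple of $1/(2n+1)=1-2\eta$. We say that the row has
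$$\text{type $A$ if } r_j\geq1-\eta,\qquad \text{type $B$ if } r_j<\eta,\qquad \text{type $M$ if } r_j=\eta .$$
We have $r_{2k}=1-\frac{k}{2n+1}$ for $1\leq k\leq n$, and $r_{2k+1}=\frac{n-k}{2n+1}$ for $0\leq k\leq n$. Also $r_j$ has period $2n+1$. So the types of the central rows, read from the bottom, are
$$M\,(AB)^n\,M\,(AB)^n\,M,$$
and the middle $M$ is row $1$. The central rows with $r_j=0$ are rows $0$ and $2n+1$. We call them \emph{exceptional}. They are the rows of type $B$ that are followed by a row of type $M$.

Define $\rho$ on the central rows by $\rho(-2n)=-1$ and
$$\rho(j+1)=\begin{cases}\rho(j)&\text{if row $j$ is exceptional,}\\ \rho(j)+1&\text{otherwise.}\end{cases}$$
Set $\rho=0$ on the other rows, and regard $\rho$ as a function on vertices. On central rows, $\rho$ is even exactly on the rows of type $A$, where it takes the values $0,2,\ldots,4n-2$.

For $0\leq k\leq2n-1$, let $u_k$ be the vertex with $p-2-\eta\leq d<p-2$ in the central row of type $A$ with $\rho=2k$. Let $v_k$ be the vertex with $1\leq d<1+\eta$ in the row just above it. Then $\rho(v_k)=2k+1$. Note that $v_{n-1}$ lies in row $0$, and that $u_k$ lies above row $0$ exactly when $k\geq n$.

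\subsection{Weights of vertices and vertical edges}

Let $x$ be a vertex, and write $d=d(x)$. From \eqref{weights} we obtain
\begin{align}
\wt(x)&\geq\big(N(d),\,N^\circ(p-1-d)\big),\label{vertex}\\
\wt([x,x+e_2])&\geq\big(N(d+\theta),\,N^\circ(p-1-d)\big).\label{edge}
\end{align}
Equality in \eqref{vertex} forces the row of $x$ to be central. Conversely, equality holds if that row is central and $-1\leq d<3$. Equality in \eqref{edge} forces $\lambda(x_2+1)=\lambda(x_2-1)=0$, so that the rows of both ends are central.

The smallest numbers of the form $k+l\theta$ with $k,l\geq0$ are
$$0<1<1+\eta<2<2+\eta<2+2\eta<3 .$$
This gives the following table.
$$
\begin{array}{c|cccc}
d & N(d) & N(d+\theta) & N^\circ(2-d) & N^\circ(1-d)\\ \hline
(-\infty,-1) & 0 & \geq0 & \geq7 & \geq4\\
{[-1,-2\eta)} & 0&1&6&3\\
{[-2\eta,-\eta)} & 0&1&5&3\\
{[-\eta,0)} & 0&2&4&2\\
{[0,1-\eta)} & 1&3&3&1\\
{[1-\eta,1)} & 1&4&2&1\\
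{[1,1+\eta)} & 2&5&1&0\\
{[1+\eta,2)} & 3&\geq6&1&0\\
{[2,2+\eta)} & 4&\geq7&0&0\\
{[2+\eta,\infty)} & \geq5&\geq7&0&0
\end{array}
$$

\begin{lem}\label{low3}
Let $p=3$.
\begin{enumerate}
\item Every vertex has $f+h\geq3$. Equality holds only for the $u_k$, of weight $(1,2)$, and the $v_k$, of weight $(2,1)$.
\item Every vertical edge $E$ has $f(E)+h(E)\geq6$. If equality holds, then $E$ joins central rows, and $\rho\equiv f(E)\pmod2$ at its lower end. If moreover $f(E)\leq2$, then the lower row is not exceptional.
\item Each $u_k$ is joined to $v_k$ by a path with weights in $R_{(2,4)}$.
\item For $k\leq2n-2$, the vertex $v_k$ is joined to $u_{k+1}$ by a path with weights in $R_{(3,3)}$. If $k\neq n-1$, they are also joined by a path with weights in $R_{(1,5)}\cup R_{(2,3)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{vertex} and the table.

For (2), the bound \eqref{edge} has coordinate sum $6$ on the five intervals from $[-2\eta,-\eta)$ to $[1,1+\eta)$, and a larger sum elsewhere. On these intervals its values are $(1,5)$, $(2,4)$, $(3,3)$, $(4,2)$, $(5,1)$, in this order. The lower row has type $A$ exactly on the second and fourth intervals. On the first interval, it has $r_j\geq1-2\eta>0$. This proves (2).

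For (3), take the path $u_k,\ u_k-e_1,\ u_k-e_1+e_2=v_k$. Its vertices have weights $(1,2)$, $(0,4)$, $(2,1)$.

For (4), write $d(v_k)=1+r$. Suppose that $k\neq n-1$, so that $1-2\eta\leq r<\eta$. Starting from $v_k$, move by $-e_1,e_2,-e_1$. The values of $d$ are $1+r$, $r$, $r+\theta$, $r+\eta$, and the path ends at $u_{k+1}$. If $k=n-1$, then $r=0$. In this case we make two more moves $e_2,-e_1$, with $d=1+2\eta$ and $d=2\eta$, to reach $u_n$. In both cases $0\leq d<2$ throughout, so the weights lie in $R_{(3,3)}$.

If $k\neq n-1$, we can instead move by $-e_1,-e_1,e_2$. The vertices of this path have weights $(2,1)$, $(1,3)$, $(0,5)$, $(1,2)$. So its edges have weights $(2,3)$, $(1,5)$, $(1,5)$.
\end{proof}

\begin{lem}\label{low2}
Let $p=2$, and put $R=R_{(2,2)}$ and $R'=R_{(1,3)}\cup R_{(2,1)}$.
\begin{enumerate}
\item The vertices with weight in $R_{(0,2)}$ are the $u_k$. Those with weight in $R_{(2,0)}$ are the $v_k$.
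\item Every vertical edge of $X_R$ or $X_{R'}$ joins central rows. At its lower end, $\rho$ is even in the first case and odd in the second.
\item Each $u_k$ is joined to $v_k$ in $X_R$. For $k\leq2n-2$, the vertex $v_k$ is joined to $u_{k+1}$ in $X_{R'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{vertex} and the table. A vertical edge as in (2) has $f\leq2$ and $h\leq3$, so $-1\leq d<0$ at its lower end. The bound \eqref{edge} is $(1,3)$ on $[-1,-\eta)$, where the row is not of type $A$. It is $(2,2)$ on $[-\eta,0)$, where the row is of type $A$. In both cases the bound must be attained, and (2) follows.

For (3), the edge from $u_k$ to $u_k+e_2=v_k$ has weight $(2,2)$. The edge from $v_k$ to $v_k-e_1$ has weight $(2,1)$. From $v_k-e_1$, move by $-e_1,e_2,-e_1$, followed by $e_2,-e_1$ if $k=n-1$. This path ends at $u_{k+1}$. It has $-1\leq d<1$ throughout, so its weights lie in $R_{(1,3)}$.
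\end{proof}

\begin{proof}[Proof of Proposition~\ref{G0}]
Let $p=3$. By \eqref{vertex} and the table, the weight of every vertex is at least one of $(0,4)$, $(1,2)$, $(2,1)$, $(4,0)$. These four weights are attained at $u_0-e_1$, $u_0$, $v_0$ and $v_0+e_1$. The claim follows from \eqref{gen}.
\end{proof}

\section{Algebraic estimates}

We now compare the lengths of chains of steps in different models.

\subsection{Infinitely many classes}

\begin{proof}[Proof of Theorem~\ref{seven}]
The genus bound is Proposition~\ref{genus}. Let $X$ and $X'$ be the models of $J_n$ and $J_{n'}$. Take $S=R_{(0,2)}$ and $T=R_{(2,0)}$, and let $R,R'$ be as in Lemma~\ref{low2}. Horizontal edges preserve $\rho$. So parts (1) and (2) of that lemma give hypotheses (a) and (b) of Lemma~\ref{shift}. Write $\phi'$ for the resulting function on $0$-chains of $X'_S$. All exponents in its values lie in $[0,2n'-1]$.

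Suppose that $\psi\colon C_*(X)\to C_*(X')$ is admissible, and put $q=\phi'(\psi u_0)\neq0$. By Lemma~\ref{low2}(3), each pair $(u_k,u_{k+1})$ is an $(R,R')$-step, and hence so is its image under $\psi$. Therefore $\phi'(\psi u_{2n-1})=t^{2n-1}q$. Both $q$ and $t^{2n-1}q$ have exponents in $[0,2n'-1]$, so $n\leq n'$. By Lemma~\ref{admissible}, $[J_n]_{\np}=[J_{n'}]_{\np}$ implies $n=n'$.
\end{proof}

\subsection{Connected sums}

From now on, $p=3$. Fix positive integers $n_1,\ldots,n_m$ with $m\geq1$, repetitions being allowed. Let $Y$ be the product of the models of $K_{n_1},\ldots,K_{n_m}$. Put $o=(m-1,2m-2)$, and define
$$S=R_{o+(1,2)},\qquad T=R_{o+(2,1)},$$
$$R_0=R_{o+(1,5)}\cup R_{o+(2,3)},\qquad R_1=R_{o+(2,4)},\qquad R_2=R_{o+(3,3)}.$$
Each $R_c$ contains $S\cup T$.

For a vertex of $Y$, let $\rho$ be the sum of the values of $\rho$ on its $m$ components. For $I\subset\{1,\ldots,m\}$, let $\Omega_I$ be the set of vertices whose $i$-th component lies above row $0$ exactly when $i\in I$. These sets partition the vertices.

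By Lemma~\ref{low3}(1), every vertex of $Y$ has $f+h\geq3m$. The vertices of $Y_S$ are
$$u_\bk=(u_{k_1},\ldots,u_{k_m}),\qquad 0\leq k_i\leq2n_i-1,$$
and $\rho(u_\bk)=2|\bk|$, where $|\bk|=\sum_i k_i$. A vertex of $Y_T$ has exactly one component of the form $v_k$, and the others are of the form $u_k$. So hypothesis (a) of Lemma~\ref{shift} holds. Write $\phi_I=\phi_{\Omega_I}$, so that $\phi=\sum_I\phi_I$. Put
$$W=\sum_i(2n_i-1),\qquad L=\sum_i(n_i-1),\qquad n_I=\sum_{i\in I}n_i .$$
The vertex $u_\bk$ lies in $\Omega_I$ for $I=\{i\mid k_i\geq n_i\}$. Hence, for any $0$-chain $y$ of $Y_S$,
\begin{equation}\label{ranges}
\begin{aligned}
&\text{the exponents of $\phi(y)$ lie in $[0,W]$, and}\\
&\text{the exponents of $\phi_I(y)$ lie in $[n_I,\,n_I+L]$.}
\end{aligned}
\end{equation}

\begin{lem}\label{steps}
The following hold in $Y$.
\begin{enumerate}
\item Let $\bk'$ be obtained from $\bk$ by adding $1$ to an entry $k_i\leq 2n_i-2$. Then $(u_\bk,u_{\bk'})$ is an $(R_1,R_2)$-step. If $k_i\neq n_i-1$, it is also an $(R_1,R_0)$-step.
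\item Every $(R_1,R_2)$-step $(y,y')$ satisfies $\phi(y')=t\,\phi(y)$.
\item Every $(R_1,R_0)$-step $(y,y')$ satisfies $\phi_I(y')=t\,\phi_I(y)$ for all $I$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), use the paths of Lemma~\ref{low3}(3) and (4) in the $i$-th factor. The other components stay fixed and contribute the weight $o$.

For (2) and (3), we check hypotheses (b) and (c) of Lemma~\ref{shift}. Let $c\in\{0,1,2\}$. An edge of $Y_{R_c}$ is the product of an edge $E$ in one factor with vertices in the other factors. If $E$ is horizontal, it changes neither $\rho$ nor the set $\Omega_I$.

Suppose that $E$ is vertical. By Lemma~\ref{low3}(1) and (2), the product edge has $f+h\geq3(m-1)+6$. The only point of $R_c$ with so large a coordinate sum is $o+(c+1,5-c)$, where equality holds. So $f(E)+h(E)=6$, and each of the other components is some $u_k$ or some $v_k$. Let $l$ be the number of components of the second kind. Comparing first coordinates gives
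$$f(E)+l=c+1 .$$
By Lemma~\ref{low3}(2), at the lower end of the product edge we have
$$\rho\equiv f(E)+l\equiv c+1\pmod 2 .$$
At the upper end, $\rho$ is either the same or larger by $1$. Thus $\lfloor\rho/2\rfloor$ is preserved if $c=1$, and $\lceil\rho/2\rceil$ is preserved if $c=0$ or $c=2$. This gives (b), and hence (2).

If $c\leq1$, then $f(E)\leq2$. So $E$ does not start in the exceptional row $0$, and both ends of the product edge lie in the same $\Omega_I$. This gives (c) for $R_0$ and $R_1$, and hence (3).
\end{proof}

\begin{prop}\label{minimum}
If $K_{n_1}\#\cdots\#K_{n_m}$ and $K_{n'_1}\#\cdots\#K_{n'_{m'}}$ are $\np$-equivalent and $m\geq1$, then $m=m'$ and $\min_in_i=\min_in'_i$.
\end{prop}

\begin{proof}
We use primes for the objects attached to the second sum; if $m'=0$, its model is a point of weight $(0,0)$. By Lemma~\ref{admissible}, there are admissible maps in both directions. The minimum of $f+h$ is $3m$ on $Y$ and $3m'$ on $Y'$, so $m=m'$. In particular, the regions $S$, $T$, $R_c$ are the same for $Y$ and $Y'$.

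Let $\psi\colon C_*(Y)\to C_*(Y')$ be admissible, and put $q=\phi'(\psi u_{\mathbf 0})\neq0$. Each $u_\bk$ is reached from $u_{\mathbf 0}$ by a sequence of $|\bk|$ steps of type $(R_1,R_2)$. So Lemma~\ref{steps}(2), applied in $Y'$, gives
$$\phi'(\psi u_\bk)=t^{|\bk|}q .$$
By \eqref{ranges}, both $q$ and $t^Wq$ have exponents in $[0,W']$. Hence $W\leq W'$, and $W=W'$ by symmetry. It follows that $q=1$. Since $W=2L+m$, it also follows that $L=L'$.

Fix $i$. Let $\bk$ have $k_i=n_i$ and all other entries $0$, and put $y=\psi u_\bk$. We can raise the $i$-th entry from $n_i$ to $2n_i-1$, and each other entry $k_l$ from $0$ to $n_l-1$. By Lemma~\ref{steps}(1), this is a sequence of $L$ steps of type $(R_1,R_0)$.

Apply $\psi$ to this sequence. By Lemma~\ref{steps}(3) and \eqref{ranges}, both $\phi'_I(y)$ and $t^L\phi'_I(y)$ have exponents in $[n'_I,n'_I+L]$, for every $I$. Therefore $\phi'_I(y)$ is either $0$ or $t^{n'_I}$. On the other hand,
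$$\sum_I\phi'_I(y)=\phi'(y)=t^{n_i}.$$
So $n_i=n'_I$ for some $I$, which is non-empty because $n_i>0$. Hence $n_i\geq\min_ln'_l$ for every $i$. Exchanging $Y$ and $Y'$ gives the opposite inequality between the minima.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The knots $K_n$ have genus at most $11$ by Proposition~\ref{genus}. Suppose that their classes satisfy a non-trivial linear relation. Move the terms with negative coefficients to the other side. We obtain a $\np$-equivalence between two connected sums of the $K_n$, not both empty, that have no index in common. By Proposition~\ref{minimum}, both sums are non-empty and their smallest indices agree. This is a contradiction.
\end{proof}

\end{document}
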